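\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem*}{Problem}

\newcommand{\algname}[1]{\texttt{#1}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\rcost}{\widetilde{\operatorname{cost}}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\fst}{\operatorname{first}}
\newcommand{\lst}{\operatorname{last}}
\newcommand{\tr}{\mathsf{T}}

\title{Approximating optimal leaf orders in linear time and\\ the complexity of finding them exactly}
\author{Claude}
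\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Optimal Leaf Ordering Problem asks for a drawing of a binary tree that minimizes the sum of the distances between consecutive leaves. It is the standard way to order the rows of a clustered heat map. For general trees with $n$ leaves, the best known algorithms take $O(n^3)$ time, while nearly quadratic time suffices for complete trees. We show that in every metric space, a leaf order within a factor $1+\varepsilon$ of optimal can be found deterministically in $O(n/\varepsilon^2)$ time. The algorithm reads only $O(n/\varepsilon)$ distances, and this is best possible. We then show that solving the problem exactly is no harder than computing a min-plus matrix product, which gives a truly subcubic algorithm, and no easier than finding a minimum-weight triangle. Finally, we prove unconditionally that dynamic programs using only minima and sums need $\Omega(n^3)$ operations, even on trees of height less than $2\log_2 n$.
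\end{abstract}

\section{Introduction}

Let $T$ be a rooted binary tree whose leaf set $X$ has size $n$. A \textit{leaf order} of $T$ is a list $\pi=x_1x_2\ldots x_n$ of the leaves in which the leaves below each vertex are consecutive. There are $2^{n-1}$ leaf orders, one for each way of ordering the two children of every internal vertex. Given a symmetric function $d:X\times X\to[0,\infty)$, the \textit{cost} of $\pi$ is
\[
\cost(\pi)=\sum_{i=1}^{n-1}d(x_i,x_{i+1}),
\]
and $\OPT$ denotes the least cost of a leaf order. We call the values of $d$ \textit{distances}, and we say that $d$ is a \textit{metric} if it satisfies the triangle inequality.

\begin{problem*}[\textbf{Optimal Leaf Ordering}]
Given $T$ and $d$, find a leaf order of $T$ with cost $\OPT$.
\end{problem*}

This problem arose separately in optimization and in biology. Burkard, Deineko, and Woeginger studied the travelling salesman tours allowed by a PQ-tree of bounded degree, which generalize pyramidal tours, and found a shortest one in $O(n^3)$ time \cite{BDW}. Bar-Joseph, Gifford, and Jaakkola introduced optimal leaf orders as a way of displaying hierarchical clusterings of gene expression data, and they gave an $O(n^4)$ algorithm \cite{BGJ}. Bar-Joseph et al. later reduced this to $O(n^3)$ \cite{BDG}. The method is now a standard part of clustering software.

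Faster algorithms are known for special trees. Brandes handled trees of height $\log_2n+O(1)$ in $O(n^2\log n)$ time \cite{Brandes}, and Deineko and Tiskin obtained quadratic time for the bounded-degree trees that come from the double-tree heuristic \cite{DT}. These results leave open whether the cubic bound can be improved for all trees, and in particular whether nearly quadratic time is always enough. To our knowledge, no superquadratic lower bound and no faster approximation scheme has been available. In this paper, we address both the approximate and the exact problem.

We start with approximation. We assume that a distance can be queried in constant time, so an algorithm need not read all of $d$. For metrics, almost none of it has to be read, whatever the shape of the tree and the dimension of the data.

\begin{theorem}\label{approx}
Let $d$ be a metric and let $0<\varepsilon\le1$. A leaf order of cost at most $(1+\varepsilon)\OPT$ can be found deterministically in $O(n/\varepsilon^2)$ time, using $O(n/\varepsilon)$ space and $O(n/\varepsilon)$ distance queries.
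\end{theorem}

Two popular choices of $d$ are not metrics, namely squared Euclidean distance and one minus the Pearson correlation. Both are squares of metrics, and for these we still obtain subquadratic time.

\begin{theorem}\label{squared}
Let $d$ be the square of a metric and let $0<\varepsilon\le1$. A leaf order of cost at most $(1+\varepsilon)\OPT$ can be found deterministically in $O(n^{3/2}/\varepsilon^3)$ time.
\end{theorem}

Both theorems come from one algorithm, which performs a constant number of min-plus matrix products at each node of a balanced decomposition of $T$. Run without rounding, it is exact. Together with the recent algorithm of Alman and Vassilevska Williams \cite{AV}, this breaks the cubic bound.

\begin{theorem}\label{exact}
Suppose that min-plus products of $m\times m$ matrices can be computed in $O(m^\tau)$ time, where $2\le\tau\le3$. Then the Optimal Leaf Ordering Problem can be solved in $O(n^\tau)$ time. For polynomially bounded integer distances, it can be solved deterministically in $O(n^{2.9995})$ time.
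\end{theorem}

Afterwards, we turn to lower bounds. A \textit{$(\min,+)$ circuit for $T$} has the distances and nonnegative constants as inputs, has gates that take the minimum or the sum of two values, and outputs $\OPT$ for every $d$. For each fixed tree, the cubic recurrences in \cite{BDG,BDW} are computations of this kind.

\begin{theorem}\label{lower}
For every power of two $s$, there is a tree $T$ with $n=6s$ leaves and height less than $2\log_2n$ that has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Finding a minimum-weight triangle in a tripartite graph with $s$ vertices in each part reduces in $O(s^2)$ time to one instance of Optimal Leaf Ordering on $T$. This holds even if $d$ must be a metric whose single, complete, and average linkage dendrograms all equal $T$.
\item Every $(\min,+)$ circuit for $T$ has at least $n^3/216$ gates.
\end{enumerate}
\end{theorem}

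Thus, the cubic dynamic programs are optimal among those that use only minima and sums, and extending the bound of Brandes to all trees would give a nearly quadratic algorithm for minimum-weight triangles. Finally, the number of queries in Theorem \ref{approx} cannot be reduced.

\begin{theorem}\label{queries}
Let $1/n\le\varepsilon\le1/128$. Any randomized algorithm that, on every metric instance with $n$ leaves, finds a leaf order of cost at most $(1+\varepsilon)\OPT$ with probability at least $2/3$ must make $\Omega(n/\varepsilon)$ queries in the worst case.
\end{theorem}

In Section \ref{prelim}, we set up notation and describe our decomposition of $T$. In Section \ref{portals}, we give the main algorithm and prove Theorem \ref{exact}. In Section \ref{schemes}, we prove Theorems \ref{approx} and \ref{squared}. In Section \ref{bounds}, we prove Theorems \ref{lower} and \ref{queries} and determine how circuit size depends on height. We close with open problems in Section \ref{future}.

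\section{Preliminaries}\label{prelim}

In this section, we describe leaf orders in terms of heavy paths and then cut $T$ into a balanced hierarchy of pieces. Heavy paths and their weight-balanced subdivision go back to Sleator and Tarjan \cite{ST}, and we prove the properties that we need. Example \ref{ex} illustrates the definitions.

Throughout, $n\ge2$, every internal vertex has two children, and $d(x,x)=0$. Distinct leaves may be at distance zero. Adding or comparing two numbers takes unit time. We write $X_v$ for the set of leaves below a vertex $v$, and a \textit{leaf order of $v$} is a leaf order of the subtree rooted at $v$. The reverse of a list $L$ is denoted $\overline L$. The \textit{links} of a list are its pairs of consecutive entries, and its cost is the sum of their distances.

At each internal vertex, call a child with the most leaves \textit{heavy}, breaking ties arbitrarily, and call the other child \textit{light}. A \textit{head} is the root or a light child. From an internal head $v$, follow heavy children down to a leaf $z$, and let $v_1,\ldots,v_p$ be the light children hanging from this path, listed from the bottom up. The sets $B_i=X_{v_i}$ are the \textit{blocks} of $v$. They partition $X_v\setminus\{z\}$, and each has size at most $|X_v|/2$.

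\begin{definition}
A \textit{segment} is a union $C=B_i\cup\cdots\cup B_j$ of consecutive blocks of one head, and it is \textit{proper} if $i<j$. An \textit{arrangement} of $C$ is a pair of lists $(L,R)$ obtained by starting with two empty lists and, for $t=i,\ldots,j$ in turn, appending a leaf order of $v_t$ to one of them. The arrangement is a \textit{split} if both lists are nonempty. If one list is empty, the other is called a \textit{run} of $C$.
\end{definition}

\begin{lemma}\label{orders}
The leaf orders of an internal head $v$ are exactly the lists $\overline LzR$, where $(L,R)$ is an arrangement of $B_1\cup\cdots\cup B_p$.
\end{lemma}

\begin{proof}
A leaf order of a vertex is a leaf order of its heavy child with a leaf order of its light child attached at either end, and the reverse of a leaf order is again a leaf order. The claim follows by induction along the path from $z$ to $v$.
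\end{proof}

We now build a binary hierarchy of subsets of $X$, which we call \textit{pieces}. Its root is $X$, and it has three kinds of nodes.
\begin{itemize}
\item A singleton has no children.
\item A \textit{full piece} is a set $X_v$ with $v$ an internal head. Its children are $C_1=\{z\}$ and $C_2=B_1\cup\cdots\cup B_p$.
\item A proper segment $C$ is divided at a block $B$ chosen so that the union $C^-$ of the earlier blocks and the union $C^+$ of the later blocks each have size at most $|C|/2$. If $C^-$ or $C^+$ is empty, then the children of $C$ are the two nonempty sets among $C^-,B,C^+$. Otherwise, the children of $C$ are $C^-\cup B$ and $C^+$, and the children of the \textit{auxiliary} piece $C^-\cup B$ are $C^-$ and $B$. The construction continues with the nonempty sets among $C^-,B,C^+$.
\end{itemize}
A segment with only one block is a singleton or a full piece and is treated as such. The children of a proper segment are always written $C_1,C_2$, with $C_1$ containing the earlier blocks. Consistently with the definition above, the runs of a singleton or full piece are the leaf orders of the corresponding vertex, and such a piece has no splits.

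\begin{example}\label{ex}
Let $T=((((1,2),3),(4,5)),6)$, with the heavy path of the root ending at $z=1$. The blocks of the root are $\{2\}$, $\{3\}$, $\{4,5\}$, $\{6\}$. The split $(L,R)=(254,36)$ gives the leaf order $452136$. The children of $X$ are $\{1\}$ and $\{2,3,4,5,6\}$. The latter is divided at $B=\{4,5\}$, so its children are $\{2,3,4,5\}$ and $\{6\}$. The auxiliary piece $\{2,3,4,5\}$ has as children the proper segment $\{2,3\}$ and the full piece $\{4,5\}$.
\end{example}

\begin{lemma}\label{pieces}
The pieces have the following properties.
\begin{enumerate}[label=(\alph*)]
\item In any leaf order of $T$, each piece occupies at most two intervals.
\item For any $m>0$, each leaf lies in at most six pieces with size in $(m,2m]$. Hence, there are at most $6n/m$ such pieces.
\item The hierarchy can be constructed in $O(n)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Every piece has the form $X_u$ or $X_u\setminus X_w$ with $w$ a descendant of $u$, which proves (a).

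For (b), consider a downward path in the hierarchy. Starting at a full piece $U$, within three steps the path reaches a singleton, a block of $U$, or one of the sets $C_2^-,C_2^+$. Each has size at most $|U|/2$. Starting at a proper segment $C$ that is not auxiliary, within two steps it reaches $C^-$, $C^+$, or a block, so the size is halved within five steps. The children of an auxiliary piece are not auxiliary, so six steps always halve the size. The pieces that contain a given leaf and have size in $(m,2m]$ form a downward path, and it therefore has at most six nodes.

For (c), subtree sizes and prefix sums of block sizes take $O(n)$ time. A segment $C$ is stored by its first and last blocks, and its dividing block is found by binary search in $O(\log|C|)$ time. By (b), the total is $O\bigl(\sum_{i\ge0}(i+1)n/2^i\bigr)=O(n)$.
\end{proof}

We conclude with notation for matrices. Entries lie in $[0,\infty]$, and all products are \textit{min-plus} products, so $(AB)(a,c)=\min_b\,(A(a,b)+B(b,c))$. We write $A\oplus B$ for the entrywise minimum and $A^\tr$ for the transpose. Infinite entries can be simulated by a number exceeding twice the largest finite entry. We will use one known algorithm.

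\begin{theorem}\label{av}
\cite{AV} All-pairs shortest paths in directed graphs with $m$ vertices and polynomially bounded integer weights can be computed deterministically in $O(m^{2.9995})$ time. In particular, so can the min-plus product of two $m\times m$ matrices with such entries.
\end{theorem}

\section{Optimal leaf orders for rounded distances}\label{portals}

In this section, we round distances to a few representative leaves in each piece and show how to solve the rounded problem exactly. We call the representatives portals, as in Arora's approximation scheme \cite{Arora}. The triangle inequality is not used until Section \ref{schemes}.

\subsection{Portal systems}

\begin{definition}
A \textit{portal system} assigns to each piece $C$ a nonempty set $N_C\subseteq C$. If $C$ has children $C_1,C_2$, we require $N_C\subseteq N_{C_1}\cup N_{C_2}$, and the system also specifies a map $p_C:N_{C_1}\cup N_{C_2}\to N_C$. Define $\rho_C:C\to N_C$ recursively by $\rho_{\{x\}}(x)=x$ and $\rho_C(x)=p_C(\rho_{C_i}(x))$ for $x\in C_i$. The \textit{rounded distance} between $x\in C_1$ and $y\in C_2$ is
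\[
\tilde d(x,y)=\tilde d(y,x)=d\bigl(\rho_{C_1}(x),\rho_{C_2}(y)\bigr).
\]
\end{definition}

Any two leaves are separated by the children of exactly one piece, so $\tilde d$ is well-defined. We write $\rcost$ for cost with respect to $\tilde d$. For a nonempty list $L$ of leaves in $C$, let $\fst_C(L)$ and $\lst_C(L)$ be the images under $\rho_C$ of its first and last entries.

For every piece $C$ and every matrix $F$ indexed by $N_C\times N_C$, define two matrices on $N_C\times N_C$ by
\begin{align*}
S_C(a,b)&=\min\{\rcost(L): L\text{ a run of }C,\ \fst_C(L)=a,\ \lst_C(L)=b\},\\
G_C[F](a,b)&=\min\{F(\fst_C(L),\fst_C(R))+\rcost(L)+\rcost(R):\\
&\hspace{1.2in}(L,R)\text{ a split of }C,\ \lst_C(L)=a,\ \lst_C(R)=b\}.
\end{align*}
An empty minimum is $\infty$, so $G_C[F]$ is identically $\infty$ unless $C$ is a proper segment. The least rounded cost of a leaf order of $T$ is the least entry of $S_X$.

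A split has four ends, and tabulating all four would be too slow. The matrix $F$ avoids this. It records the price of attaching the two first ends to the part of the order that is already built, and we will need $G_C[F]$ for only one matrix $F$ at each piece.

For a piece $C$ with children $C_1,C_2$, abbreviate $N_i=N_{C_i}$ and $S_i=S_{C_i}$. Let $D$ be the matrix of distances on $N_1\times N_2$. Let $P_i$ be the matrix on $N_C\times N_i$ whose $(a,b)$ entry is $0$ if $p_C(b)=a$ and $\infty$ otherwise. If $L_1$ and $L_2$ are nonempty lists in $C_1$ and $C_2$, then by the definition of $\tilde d$,
\begin{equation}\label{concat}
\rcost(L_1L_2)=\rcost(L_1)+D\bigl(\lst_{C_1}(L_1),\fst_{C_2}(L_2)\bigr)+\rcost(L_2).
\end{equation}

\begin{lemma}\label{runs}
If $C$ is a singleton, then $S_C=(0)$. Otherwise, let $E=P_1S_1DS_2P_2^\tr$.
\begin{enumerate}[label=(\alph*)]
\item If $C$ is a proper segment, then $S_C=E$.
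\item If $C$ is a full piece, then $S_C=E\oplus E^\tr\oplus P_2\,G_{C_2}[D^\tr D]\,P_2^\tr$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{concat}), $E(a,b)$ is the least rounded cost of a run of $C_1$ followed by a run of $C_2$, subject to the end portals in $C$ being $a$ and $b$. This proves (a).

For (b), we have $C_1=\{z\}$, and by Lemma \ref{orders} the runs of $C$ are the lists $\overline LzR$ for arrangements $(L,R)$ of $C_2$. Those with $L$ empty contribute $E$. Those with $R$ empty are their reverses and contribute $E^\tr$. If $(L,R)$ is a split, then the two links at $z$ have total rounded cost
\[
D(z,\fst_{C_2}(L))+D(z,\fst_{C_2}(R))=(D^\tr D)(\fst_{C_2}(L),\fst_{C_2}(R)).
\]
The ends of $\overline LzR$ are the last entries of $L$ and $R$, so the splits contribute the third term.
\end{proof}

\subsection{Solve Algorithm}

We first give the routine that computes $G_C[F]$. It assumes that the matrices $S_{C'}$ are known for all pieces $C'$ properly contained in $C$.

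\medskip
\begin{algorithm}[H]\DontPrintSemicolon
\caption{\algname{Split}}
\KwIn{piece $C$, matrix $F$ on $N_C\times N_C$}
\KwOut{the matrix $G_C[F]$}
\If{$C$ is not a proper segment}{\Return the matrix with all entries $\infty$}
$G_1\coloneqq\algname{Split}(C_1,\,P_1^\tr FP_1)$\;
$H\coloneqq S_1^\tr P_1^\tr FP_2$ and $H'\coloneqq P_2^\tr FP_1S_1$\;
$F_2\coloneqq D^\tr G_1D\oplus D^\tr H\oplus H'D$\;
$G_2\coloneqq\algname{Split}(C_2,F_2)$\;
\Return $P_2G_2P_2^\tr\ \oplus\ P_1(G_1D\oplus H)S_2P_2^\tr\ \oplus\ P_2S_2^\tr(D^\tr G_1\oplus H')P_1^\tr$\;
\end{algorithm}

\begin{lemma}\label{split}
$\algname{Split}(C,F)$ returns $G_C[F]$.
\end{lemma}

\begin{proof}
We use induction on $|C|$ and may assume that $C$ is a proper segment. The arrangements of $C$ are the pairs $(L,R)=(L_1L_2,R_1R_2)$, where $(L_i,R_i)$ is an arrangement of $C_i$. Call the quantity minimized in the definition of $G_C[F]$ the \textit{value} of a split, and call its first summand the \textit{$F$-term}.

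Observe that $(P_i^\tr FP_j)(a,b)=F(p_C(a),p_C(b))$. This gives the following descriptions.
\begin{itemize}
\item By induction, $G_1(a,b)$ is the least sum of the $F$-term, $\rcost(L_1)$, and $\rcost(R_1)$ over splits $(L_1,R_1)$ of $C_1$ with $\lst_{C_1}(L_1)=a$ and $\lst_{C_1}(R_1)=b$.
\item $H(a,b)$ is the least sum of the $F$-term and $\rcost(L_1)$ when $R_1$ is empty, $\lst_{C_1}(L_1)=a$, and $\fst_{C_2}(R_2)=b$.
\item $H'(a,b)$ is the least sum of the $F$-term and $\rcost(R_1)$ when $L_1$ is empty, $\fst_{C_2}(L_2)=a$, and $\lst_{C_1}(R_1)=b$.
\end{itemize}
We now divide the splits of $C$ into three cases, using (\ref{concat}) in each.

First, suppose $L_2$ and $R_2$ are both nonempty, and let $a=\fst_{C_2}(L_2)$ and $b=\fst_{C_2}(R_2)$. Minimize the value, excluding $\rcost(L_2)+\rcost(R_2)$, over the choice of $(L_1,R_1)$. The result is $(D^\tr G_1D)(a,b)$ among splits of $C_1$, it is $(D^\tr H)(a,b)$ among arrangements with $R_1$ empty, and it is $(H'D)(a,b)$ among those with $L_1$ empty. The least of these is $F_2(a,b)$. By induction, minimizing over $(L_2,R_2)$ as well gives $G_2$. Passing from last portals in $C_2$ to last portals in $C$ gives $P_2G_2P_2^\tr$.

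Next, suppose $L_2$ is empty. Then $L_1$ is nonempty and $R_2$ is a run of $C_2$. Fix $a=\lst_{C_1}(L_1)$ and $b=\fst_{C_2}(R_2)$. The least value excluding $\rcost(R_2)$ is $(G_1D)(a,b)$ if $R_1$ is nonempty and $H(a,b)$ if $R_1$ is empty. Appending $R_2$ and passing to portals of $C$ gives $P_1(G_1D\oplus H)S_2P_2^\tr$.

Finally, suppose $R_2$ is empty. The same argument with the two lists interchanged gives $P_2S_2^\tr(D^\tr G_1\oplus H')P_1^\tr$. The algorithm returns the minimum of these three matrices.
\end{proof}

\begin{algorithm}[H]\DontPrintSemicolon
\caption{\algname{Solve}}
\KwIn{the hierarchy of pieces, a portal system, access to $d$}
\KwOut{a leaf order of $T$ with the least rounded cost}
\For{each piece $C$, taking children before parents}{
compute $S_C$ by Lemma \ref{runs}, calling $\algname{Split}(C_2,D^\tr D)$ if $C$ is a full piece\;
store all intermediate matrices\;}
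trace back from a least entry of $S_X$ and \Return the resulting leaf order\;
\end{algorithm}

\begin{lemma}\label{solve}
\algname{Solve} returns a leaf order with the least rounded cost. If min-plus products of order $m$ take $O(m^\tau)$ time and $O(m^2)$ space is used to store each result, where $2\le\tau\le3$, then \algname{Solve} takes $O\bigl(\sum_C|N_C|^\tau\bigr)$ time. It makes $O\bigl(\sum_C|N_C|^2\bigr)$ queries and stores $O\bigl(\sum_C|N_C|^2\bigr)$ numbers.
\end{lemma}

\begin{proof}
The matrices are correct by Lemmas \ref{runs} and \ref{split}. A call to \algname{Split} recurses only through proper segments, so each proper segment is visited once, from the full piece of its own head. Thus, a piece with children accounts for $O(1)$ products and minima of matrices whose dimensions are at most $k_C=|N_1|+|N_2|$, and for the $|N_1||N_2|$ queries in $D$. Each piece has at most one parent, so $\sum_Ck_C^q=O\bigl(\sum_C|N_C|^q\bigr)$ for $2\le q\le3$. This proves the bounds for the forward computation.

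To trace back, we ask a piece either for a run attaining a given finite entry of $S_C$, or for a split attaining a given finite entry of its stored matrix $G_C[F]$. For one entry of a product, a minimizing middle index is found by a scan in $O(k_C)$ time. Following the cases in the two preceding proofs, $O(1)$ scans reduce the request to one request at $C_2$ and one at $C_1$. In the first case of Lemma \ref{split}, we make the request at $C_2$ first, since the first portals of its answer select the entry of $F_2$ to be traced. Each piece therefore receives one request. We store lists as undirected paths with pointers to their ends, so concatenation and reversal take constant time. The total time for tracing is $O\bigl(\sum_Ck_C\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Take $N_C=C$ and let each $p_C$ be the identity, so that $\tilde d=d$. By Lemmas \ref{pieces} and \ref{solve}, the running time is
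\[
O\Bigl(n+\sum_{i\ge0,\ 2^i<n}\frac{n}{2^i}\cdot2^{(i+1)\tau}\Bigr)=O(n^\tau).
\]
Now suppose the distances are polynomially bounded integers. Every finite matrix entry is a sum of $O(n)$ distances, so it is also polynomially bounded in $n$. At pieces of size at most $\sqrt n$, we multiply matrices directly, which takes $O(n^2)$ time in total. At a larger piece $C$, the entries are polynomially bounded in $|C|$, and Theorem \ref{av} applies.
\end{proof}

\begin{remark}
The exponent in Theorem \ref{av} has since been lowered \cite{SY}, and deterministic truly subcubic algorithms are known for real entries \cite{BZ}. These improvements carry over in the same way.
\end{remark}

\section{Approximation schemes}\label{schemes}

In this section, we choose portal systems for which rounding changes the cost of every leaf order only slightly. Fix a metric $\delta$ on $X$, and suppose that $d=\delta$ or $d=\delta^2$. Let $\tilde\delta$ be the rounded version of $\delta$, so that $\tilde d=\tilde\delta$ or $\tilde d=\tilde\delta^2$, respectively.

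\subsection{Choosing the portals}

We give each piece an integer \textit{budget} $b(C)\ge2$ and select its portals from those of its children by the farthest-first rule of Gonzalez \cite{Gonzalez}. Building small summaries from the bottom up in this way is the merge-and-reduce technique used for coresets, as in \cite{AHV}. What is particular to our problem is that the radii can be charged to an optimal leaf order, which the algorithm never sees.

\medskip
\begin{algorithm}[H]\DontPrintSemicolon
\caption{\algname{PortalOrder}}
\KwIn{tree $T$, access to $d$, a budget for each piece}
\KwOut{a leaf order of $T$}
construct the pieces, and set $N_{\{x\}}\coloneqq\{x\}$ for every leaf $x$\;
\For{each piece $C$ with children, taking children before parents}{
$U\coloneqq N_{C_1}\cup N_{C_2}$, and let $N_C$ consist of any one point of $U$\;
\While{$|N_C|<\min\{b(C),|U|\}$}{add to $N_C$ a point of $U\setminus N_C$ farthest from $N_C$}
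for each $a\in U$, let $p_C(a)$ be a point of $N_C$ nearest to $a$\;}
\Return the output of \algname{Solve} for this portal system\;
\end{algorithm}
\medskip

By maintaining the distance from each point of $U$ to $N_C$, the selection at $C$ takes $O(|U|^2)$ time and queries. Hence, the bounds in Lemma \ref{solve} also hold for \algname{PortalOrder}, and $|N_C|\le\min\{b(C),|C|\}$.

Define the \textit{radius} of a piece with children to be $r_C=\max_{a\in U}\delta(a,p_C(a))$, and set $r_C=0$ for singletons. Note that $r_C=0$ whenever $|C|\le b(C)$. A piece \textit{separates} a link if it contains exactly one of its two leaves.

\begin{lemma}\label{radius}
Let $\pi$ be any leaf order of $T$, and let $C$ be a piece. Then $(b(C)-1)\,r_C$ is at most the sum of $\delta(x,y)$ over the links $xy$ of $\pi$ with $x,y\in C$.
\end{lemma}

\begin{proof}
Assume $r_C>0$, so that $|N_C|=b(C)$ and some $a\in U$ is at distance $r_C$ from $N_C$. Each portal after the first was chosen to be at least as far from the earlier portals as $a$ was. Thus, the $b(C)+1$ points of $N_C\cup\{a\}$ are pairwise at distance at least $r_C$. List them in the order of $\pi$. Since $C$ occupies at most two intervals, at least $b(C)-1$ successive pairs in this list lie in a common interval. The stretches of $\pi$ joining these pairs lie in $C$ and share no links. By the triangle inequality, each has $\delta$-length at least $r_C$.
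\end{proof}

\begin{lemma}\label{error}
Let $\pi$ be any leaf order of $T$. Each piece separates at most four links of $\pi$, and each link $xy$ satisfies
\[
|\tilde\delta(x,y)-\delta(x,y)|\le\sum_{C\text{ separates }xy}r_C.
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{pieces}(a). For the second, let $C_1\ni x$ and $C_2\ni y$ be the children of the smallest piece containing both leaves. The left side is at most $\delta(x,\rho_{C_1}(x))+\delta(y,\rho_{C_2}(y))$. The point $\rho_{C_1}(x)$ is reached from $x$ by applying $p_C$ for each nonsingleton piece $C$ with $x\in C\subseteq C_1$. Each such piece separates $xy$, and the corresponding step has length at most $r_C$. The same is true for $y$.
\end{proof}

Fix an optimal leaf order $\pi^*$, and let $w(C)$ be the sum of $d(x,y)$ over the links $xy$ of $\pi^*$ with $x,y\in C$. By Lemma \ref{pieces}(b), for every $m>0$,
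\begin{equation}\label{charge}
\sum_{m<|C|\le2m}w(C)\le6\OPT.
\end{equation}

\subsection{Metrics}

A radius can be a sizable fraction of $w(C)$, and each of about $\log n$ size classes contributes to the error. We therefore let the budgets grow slowly with the size of the piece. Large pieces are rare, so this costs only a constant factor in time.

\begin{proof}[Proof of Theorem \ref{approx}]
Let $\delta=d$ and $K=\lceil80/\varepsilon\rceil$. Set $b(C)=K$ if $|C|\le K$, and set
\[
b(C)=(j+1)^2K+1\qquad\text{if }2^jK<|C|\le2^{j+1}K\text{ with }j\ge0.
\]
Pieces of size at most $K$ have radius zero. By Lemma \ref{radius} applied to $\pi^*$ and by (\ref{charge}),
\[
\sum_Cr_C\le\sum_{j\ge0}\frac{6\OPT}{(j+1)^2K}\le\frac{10\OPT}{K}.
\]
Lemma \ref{error} then gives $|\rcost(\pi)-\cost(\pi)|\le40\OPT/K$ for every leaf order $\pi$. The output $\hat\pi$ of \algname{PortalOrder} minimizes $\rcost$, so
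\[
\cost(\hat\pi)\le\rcost(\hat\pi)+\frac{40\OPT}K\le\rcost(\pi^*)+\frac{40\OPT}K\le\OPT+\frac{80\OPT}K\le(1+\varepsilon)\OPT.
\]
For $2\le q\le3$, Lemma \ref{pieces}(b) gives
\begin{equation}\label{total}
\sum_C|N_C|^q\le n+\sum_{i\ge0,\ 2^i<K}\frac{6n}{2^i}\,2^{(i+1)q}+\sum_{j\ge0}\frac{6n}{2^jK}\bigl(2(j+1)^2K\bigr)^q=O(nK^{q-1}).
\end{equation}
We multiply matrices directly and apply Lemma \ref{solve}. Taking $q=3$ bounds the time, and taking $q=2$ bounds the space and the number of queries.
\end{proof}

\begin{remark}
By (\ref{total}), an $O(m^\tau)$ algorithm for min-plus products lowers the running time to $O(n/\varepsilon^{\tau-1})$.
\end{remark}

\begin{remark}
Theorems \ref{approx} and \ref{exact} also hold for closed tours, where the cost includes $d(x_n,x_1)$. We round this term to $d(\rho_X(x_n),\rho_X(x_1))$ and minimize $S_X(a,b)+d(a,b)$. Each radius $r_C$ is still paid at most once for each end of an interval of $C$, so the analysis is unchanged. When $T$ is a caterpillar, this is a linear-time approximation scheme for shortest pyramidal tours in any metric.
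\end{remark}

\subsection{Squares of metrics}

\begin{proof}[Proof of Theorem \ref{squared}]
Let $d=\delta^2$. Say that a piece has \textit{class} $i$ if $2^i<|C|\le2^{i+1}$, and let $t$ be the class of $X$. For pieces of class $i$, set
\[
b(C)=1+\bigl\lceil2^{(i+1)/2}/\eta_i\bigr\rceil,\qquad\text{where}\qquad\eta_i=\frac{\varepsilon}{200(t-i+1)^2}.
\]
Fewer than $|C|$ links of $\pi^*$ lie in $C$, so Lemma \ref{radius} and the Cauchy--Schwarz inequality give $(b(C)-1)^2r_C^2\le|C|\,w(C)$. Thus, $r_C^2\le\eta_i^2w(C)$, and by (\ref{charge}) the sum of $r_C^2$ over class $i$ is at most $6\eta_i^2\OPT$.

Let $\pi$ be any leaf order. Define a vector $e_i$, indexed by the links of $\pi$, by letting $e_i(xy)$ be the sum of $r_C$ over the pieces of class $i$ that separate $xy$. There are at most twelve such pieces, and each piece separates at most four links. Hence,
\[
\|e_i\|_2^2\le12\cdot4\cdot6\,\eta_i^2\OPT\le(17\eta_i)^2\OPT.
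\]
The square roots of $\cost(\pi)$ and $\rcost(\pi)$ are the Euclidean norms of the vectors of $\delta$-lengths and $\tilde\delta$-lengths of the links. By Lemma \ref{error}, they differ by at most
\[
\sum_{i=0}^t\|e_i\|_2\le17\sqrt{\OPT}\,\sum_{i=0}^t\eta_i\le0.15\,\varepsilon\sqrt{\OPT}.
\]
Applying this to the output and to $\pi^*$ shows that the output costs at most $(1+0.3\varepsilon)^2\OPT\le(1+\varepsilon)\OPT$. By Lemma \ref{solve}, the running time is
\[
O\Bigl(n+\sum_{i=0}^t\frac n{2^i}\cdot\frac{2^{3i/2}(t-i+1)^6}{\varepsilon^3}\Bigr)=O\Bigl(\frac{n\,2^{t/2}}{\varepsilon^3}\Bigr)=O\Bigl(\frac{n^{3/2}}{\varepsilon^3}\Bigr).\qedhere
\]
\end{proof}

\section{Lower bounds}\label{bounds}

In this section, we encode triangles in leaf orders. A leaf order is a path, so its links alone cannot close a cycle. However, the blocks placed on one side of a heavy path determine the blocks placed on the other side. We use this to make the two sides agree on a vertex of the triangle.

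\subsection{Encoding triangles}

We temporarily allow infinite distances. A \textit{wire} with label set $\{0,1\}^t$ is the complete binary tree of height $t+1$, with each leaf named by its address $(\sigma,\lambda)\in\{0,1\}\times\{0,1\}^t$. The \textit{label} of this leaf is $\lambda$. Two distinct leaves of a wire are at distance $0$ if their addresses differ in exactly one coordinate, and at distance $\infty$ otherwise. Any set of size $2^t$ can be used as the label set after fixing a bijection.

\begin{lemma}\label{wire}
Each leaf $(\sigma,\lambda)$ of a wire begins exactly one leaf order of finite cost. This order has cost $0$ and ends at $(1-\sigma,\lambda)$.
\end{lemma}

\begin{proof}
This is clear for $t=0$. For $t\ge1$, the two subtrees below the root are smaller wires. Let $\lambda'$ be $\lambda$ with its first coordinate changed. By induction, the order leaves the first subtree at $(\sigma,\lambda')$. The only leaf of the second subtree at finite distance from this one is $(1-\sigma,\lambda')$. By induction again, the order ends at $(1-\sigma,\lambda)$.
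\end{proof}

Fix integers $0\le\ell\le r$. Let $I$ be the set of subsets of $[\ell]=\{1,\ldots,\ell\}$, and let $J=\{0,1\}^r$. Given nonnegative weights $\alpha$ on $I\times J$, $\beta$ on $J\times J$, and $\gamma$ on $J\times I$, the minimum weight of a triangle is
\[
\Delta=\min_{A\in I,\ j,k\in J}\bigl(\alpha(A,j)+\beta(j,k)+\gamma(k,A)\bigr).
\]
We construct a tree $T_{\ell,r}$ from the following \textit{gadgets}:
\begin{itemize}
\item two wires $Y$ and $Z$ with label set $J$,
\item for each $t\in[\ell]$, a wire $W_t$ whose labels are the $2^{t-1}$ sets $A\in I$ with $\max A=t$, and
\item two single leaves $W_0$ and $W_0'$, both labeled $\emptyset$.
\end{itemize}
Join $Y$ and $Z$ under a common root. Then join the tree built so far with each of $W_\ell,\ldots,W_1,W_0,W_0'$ in turn, each time under a new root. The result has $2^{r+2}+2^{\ell+1}$ leaves and height $\ell+r+4$. We call $W_\ell,\ldots,W_0,W_0'$ the \textit{set gadgets}. Distances between leaves of different gadgets depend only on their labels and are given in Table \ref{dist}.

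\begin{table}[h]
\centering
\begin{tabular}{c|c|c}
first leaf & second leaf & distance\\\hline
label $j$ in $Y$ & label $k$ in $Z$ & $\beta(j,k)$\\
label $j$ in $Y$ & label $A$ in a set gadget & $\alpha(A,j)$\\
label $k$ in $Z$ & label $A$ in a set gadget & $\gamma(k,[\ell]\setminus A)$\\
label $A\ne\emptyset$ in a set gadget & label $A\setminus\{\max A\}$ in a set gadget & $0$
\end{tabular}
\caption{Distances between different gadgets. All pairs not listed are at distance $\infty$.}
\label{dist}
\end{table}

\begin{lemma}\label{triangle}
For the tree $T_{\ell,r}$ with these distances, $\OPT=\Delta$. Moreover, a leaf order of finite cost determines a triangle whose weight is that cost.
\end{lemma}

\begin{proof}
Consider a leaf order of finite cost. By Lemma \ref{wire}, each gadget has internal cost $0$ and shows the same label at both ends, which we call the label of the gadget. After reversing the order if necessary, the gadgets appear as $\overline LYZR$, where $L$ and $R$ are complementary subsequences of $W_\ell,\ldots,W_1,W_0,W_0'$. The gadgets $W_0$ and $W_0'$ cannot be in the same subsequence, since they would be adjacent and their distance is infinite. Thus, $L$ and $R$ are both nonempty, and both end with the label $\emptyset$.

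Let $A$ be the label of the first gadget of $L$. The indices decrease along $L$, so by Table \ref{dist} each label in $L$ is obtained from the previous one by deleting its largest element. The last label is $\emptyset$, so for $t\in[\ell]$, the gadget $W_t$ is in $L$ if and only if $t\in A$. Likewise, if $A'$ is the label of the first gadget of $R$, then $W_t$ is in $R$ if and only if $t\in A'$. It follows that $A'=[\ell]\setminus A$. If $Y$ and $Z$ have labels $j$ and $k$, then the cost is $\alpha(A,j)+\beta(j,k)+\gamma(k,A)$.

Conversely, given $A$, $j$, and $k$, place $W_0$ and the $W_t$ with $t\in A$ in $L$, and place the other set gadgets in $R$. Lemma \ref{wire} allows us to give each gadget the label described above, and the resulting leaf order has the weight of this triangle as its cost.
\end{proof}

The next proof uses the exchange argument for triangle polynomials that goes back to Schnorr \cite{Schnorr}. See \cite{JS,Jukna} for its use with $(\min,+)$ circuits. We include the details for completeness.

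\begin{lemma}\label{circuit}
Every $(\min,+)$ circuit for $T_{\ell,r}$ has at least $2^{\ell+2r}$ gates.
\end{lemma}

\begin{proof}
Multiplying all distances by a positive number multiplies $\OPT$ by that number. Letting the multiplier grow, we see that every finite constant in the circuit can be replaced by $0$. Both operations commute with increasing limits, so the circuit remains correct when some distances are infinite. Substitute the distances above, treating the values of $\alpha,\beta,\gamma$ as variables. By Lemma \ref{triangle}, the circuit now computes $\Delta$. The constants $0$ and $\infty$ can be eliminated without adding gates, since all values are nonnegative.

Each gate now \textit{produces} a set of formal sums of variables. An input produces itself, a minimum gate produces everything that its operands produce, and an addition gate produces all sums of one expression from each operand. The value of a gate is the minimum of the sums it produces. Every sum produced at the output contains the three variables of a triangle, as we see by setting its variables to $0$ and all others to $1$. Every triangle is itself produced at the output. Indeed, setting its variables to $1$ and all others to $4$ gives $\Delta=3$, and a sum of value $3$ that contains a triangle must be this triangle.

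For each triangle, fix a derivation of its sum. This derivation uses an addition gate whose left and right operands supply single variables $e_1$ and $e_2$, with the third variable $e_3$ added later. Suppose that a triangle $e_1'+e_2'+e_3'$ uses the same gate in this role. Then $e_1+e_2'+e_3$ and $e_1'+e_2+e_3$ are also produced at the output, so both are triangles. Two edges of a triangle determine the third, so $e_2'=e_2$ and $e_1'=e_1$, and the two triangles coincide. Hence, there are at least $|I||J|^2$ gates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $s=2^r$ and $T=T_{r,r}$. This tree has $n=6s$ leaves and height $2r+4<2\log_2n$. Part (b) is Lemma \ref{circuit}.

For (a), we can assume that the graph is complete tripartite with weights in $[0,M]$, by shifting the weights and giving missing edges a large weight. Replace every infinite distance by $3M+1$. Since $\Delta\le3M$, an optimal leaf order uses none of these distances, and Lemma \ref{triangle} recovers a minimum-weight triangle from it.

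It remains to impose the extra conditions. Let $\Gamma=3M+2$, let $h(v)$ be the height of the subtree rooted at $v$, and let $x\wedge y$ denote the lowest common ancestor of $x$ and $y$. For $x\ne y$, define
\[
d'(x,y)=d(x,y)+\Gamma\,h(x\wedge y).
\]
In any leaf order, each internal vertex is the lowest common ancestor of exactly one link. Hence, all costs increase by the same amount, and the optimal leaf orders are unchanged. For distinct $x,y,z$, we have $h(x\wedge z)\le\max\{h(x\wedge y),h(y\wedge z)\}$, all these heights are at least $1$, and $d(x,z)<\Gamma$. This gives $d'(x,z)\le d'(x,y)+d'(y,z)$.

Finally, suppose that the current clusters of one of the three linkage methods are the leaf sets of disjoint subtrees of $T$. The linkage value of $X_u$ and $X_w$ lies in $[\Gamma h(u\wedge w),\Gamma h(u\wedge w)+\Gamma)$. If $u$ and $w$ are not siblings, then some two current clusters are siblings whose parent is strictly below $u\wedge w$, and their linkage value is smaller. Thus, the method always merges siblings, and it returns $T$. The matrix $d'$ can be written down in $O(s^2)$ time.
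\end{proof}

\begin{remark}
Give the edges of a tripartite graph weight $0$ and its non-edges weight $1$, and replace $\infty$ by $4$ in the construction. Then $\OPT=0$ if and only if the graph has a triangle. Without an assumption such as the triangle inequality, approximation within any factor is therefore as hard as triangle detection. Adding $4$ to every distance between distinct leaves gives a metric, and $\varepsilon=1/(4n)$ then suffices to detect a triangle. Thus, a running time of $O(n/\varepsilon^c)$ in Theorem \ref{approx}, with $c\ge1$, would detect triangles in $O(s^{1+c})$ time.
\end{remark}

Our construction also shows how the problem passes from quadratic to cubic as the height $h$ grows from $\log_2n$ to $2\log_2n$. The upper bound below matches that of Brandes \cite{Brandes} when $h=\log_2n+O(1)$.

\begin{corollary}
Every tree with $n$ leaves and height $h$ has a $(\min,+)$ circuit with $O(hn2^h)$ gates. For all $0\le\ell\le r$, the tree $T_{\ell,r}$ has $n=\Theta(2^r)$ and $h=\ell+r+4$, and it requires $\Omega(n2^h)$ gates.
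\end{corollary}

\begin{proof}
The lower bound is Lemma \ref{circuit}. For the upper bound, let $M_v(x,y)$ be the least cost of a leaf order of $v$ from $x$ to $y$. If $v$ has children $u,w$ and $D$ is the distance matrix on $X_u\times X_w$, then the finite blocks of $M_v$ are $M_uDM_w$ and $M_wD^\tr M_u$. We can therefore multiply $M_v$ by a vector using $O(|X_v|^2)$ gates and two multiplications of each of $M_u$ and $M_w$ by a vector. Applying this recursively to the root and the zero vector gives $\OPT$ as the least entry of the result. A vertex at depth $i$ is visited $2^i$ times and has at most $2^{h-i}$ leaves, so each depth contributes $O(2^i\cdot n\cdot2^{h-i})$ gates.
\end{proof}

\subsection{Distance queries}

\begin{proof}[Proof of Theorem \ref{queries}]
Let $m=\lfloor1/(16\varepsilon)\rfloor$ and $g=\lfloor n/(2m)\rfloor$. Then $m\ge8$ and $g\ge n/(4m)\ge4\varepsilon n$. Take a tree with $n$ leaves containing $g$ disjoint subtrees, where the two children of the root of the $i$th subtree have leaf sets $A_i$ and $A_i'$ of size $m$. Independently for each $i$, choose a uniformly random \textit{short pair} in $A_i\times A_i'$. Short pairs have distance $1$ and all other pairs have distance $2$, so $d$ is a metric.

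A leaf order has exactly one link between $A_i$ and $A_i'$. Any leaf of a subtree can be placed at either end of that subtree, so some leaf order uses all $g$ short pairs. Thus, $\OPT=2(n-1)-g$. A leaf order of cost at most $(1+\varepsilon)\OPT$ misses fewer than $2\varepsilon n\le g/2$ short pairs.

Suppose an algorithm makes at most $q$ queries. Let it also query the $g$ links between the sets $A_i$ and $A_i'$ in its output. The expected number of short pairs that it queries is then at least $g/3$. On the other hand, fix its random bits and all short pairs except the $i$th. Until that pair is found, the sequence of queries is fixed. The probability that it is among the first $m^2/6$ distinct pairs queried in $A_i\times A_i'$ is therefore at most $1/6$. At most $6(q+g)/m^2$ indices $i$ receive more than $m^2/6$ queries. Hence,
\[
\frac g3\le\frac g6+\frac{6(q+g)}{m^2}.
\]
Since $m\ge8$, we conclude that $q\ge gm^2\left(\frac1{36}-\frac1{64}\right)=\Omega(nm)=\Omega(n/\varepsilon)$.
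\end{proof}

\section{Future work}\label{future}

Theorems \ref{exact} and \ref{lower} determine the cost of exact leaf ordering for $(\min,+)$ circuits up to a constant factor. For unrestricted algorithms, they place it between two problems whose exponents are not known to be equal.

\begin{problem*}
Determine whether Optimal Leaf Ordering has the same exponent as finding a minimum-weight triangle, or the same exponent as computing a min-plus product.
\end{problem*}

In Theorem \ref{squared}, the largest pieces need about $\sqrt n$ portals in our analysis, and we have no matching lower bound.

\begin{problem*}
For fixed $\varepsilon$, find a nearly linear $(1+\varepsilon)$-approximation algorithm for squares of metrics.
\end{problem*}

Finally, the cubic algorithms in \cite{BDG,BDW} allow vertices with more than two children. In that setting, the children hanging from one vertex of a heavy path can be divided between its two sides.

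\begin{problem*}
Extend Theorem \ref{approx} to PQ-trees of bounded degree, and find the best dependence on the degree.
\end{problem*}

\end{document}
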